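# Traces on ∗-autonomous categories: a classification, and a counterexample to the Hu–Vicary conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Vicary conjectured that every traced, not necessarily symmetric, ∗-autonomous category is autonomous, and they proved a sufficient condition for this. We classify all traces on all ∗-autonomous categories. A right trace exists exactly when the category retracts monoidally onto its dualizable objects and these admit a pivotal structure. Right traces then correspond bijectively to such pivotal structures. We deduce that a right traced ∗-autonomous category is autonomous if and only if one scalar, the trace of the identity of the dualizing object, is invertible. This can fail, so the conjecture is false, even for finite semisimple categories with compatible left and right traces.

## 1. Introduction

We treat monoidal categories as strict. We write $XY$ for the object $X\otimes Y$, and let the name of an object also denote its identity morphism. A *scalar* is an element of the commutative monoid $\mathrm{End}(I)$.

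A *right trace* on a monoidal category $\mathcal C$ [HV, Appendix A; Se, §5] is a family of maps $\mathrm{Tr}^X:\mathcal C(AX,BX)\to\mathcal C(A,B)$ satisfying:

- **(T1)** $\mathrm{Tr}^X((b\otimes X)\circ f\circ(a\otimes X))=b\circ \mathrm{Tr}^X(f)\circ a$;
- **(T2)** $\mathrm{Tr}^X(f\circ(A\otimes g))=\mathrm{Tr}^Y((B\otimes g)\circ f)$ for $g:X\to Y$ and $f:AY\to BX$;
- **(T3)** $\mathrm{Tr}^I(f)=f$;
- **(T4)** $\mathrm{Tr}^{XY}(f)=\mathrm{Tr}^X(\mathrm{Tr}^Y(f))$;
- **(T5)** $\mathrm{Tr}^X(C\otimes f)=C\otimes\mathrm{Tr}^X(f)$.

A *left trace* is a right trace for the reversed tensor product. When a braiding $\sigma$ and a twist $\theta$ are part of the structure, one also imposes the *yanking* axiom $\mathrm{Tr}^X(\sigma_{X,X})=\theta_X$ [JSV].

A *∗-autonomous category* [Ba, BD] is a monoidal category with a *dualizing object* $K$. This means that each functor $\mathcal C(-\otimes X,K)$ is represented by an object $DX$, and that $D$ is an anti-equivalence. No braiding is assumed. A monoidal category is *autonomous* if every object has a left and a right dual.

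### Previous results

Hajgató and Hasegawa [HH] proved that a traced symmetric ∗-autonomous category, with yanking, is compact closed.

Hu and Vicary [HV, Theorem 2] identified Cauchy complete right traced categories with the interpretations in $\mathbf{Prof}$ of a presentation $\mathcal T$. Adding Frobenius structure gives a presentation $\mathcal T^*$ of Cauchy complete right traced ∗-autonomous categories. They proved two results about Cauchy complete ∗-autonomous categories.

1. Right traces for $\otimes$ are equivalent to left traces for the dual tensor product ⅋ [HV, Theorem 5].
2. If there are both a left and a right $\otimes$-trace, and two further equations between 2-morphisms hold together with their mirror images, then the category is autonomous [HV, Proposition 4].

They conjectured that every traced ∗-autonomous category is autonomous [HV, §§1.1–1.2]. I know of no later progress on this conjecture.

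### New results

Let $\mathcal C_0$ be the full subcategory of objects that have a left dual or a right dual.

**Definition.** A *core projection* on $\mathcal C$ is a monoidal natural transformation $e:\mathrm{Id}\to\mathrm{Id}$ whose components split as
$$e_X=i_X\circ q_X,\qquad q_X\circ i_X=\mathrm{id}_{X_0},$$
through objects $X_0$ having both a left and a right dual.

There is at most one core projection, and if there is one then $\mathcal C_0$ is autonomous (Lemma 2.2). We then call $\mathcal C_0$ the *core*.

**Theorem A (classification).** *Let $\mathcal C$ be ∗-autonomous. If $\mathcal C$ has a right trace, then it has a core projection. If $\mathcal C$ has a core projection, then its right traces are in bijection with the pivotal structures on $\mathcal C_0$. The trace belonging to a pivotal structure is*
$$\mathrm{Tr}^X(f)=\mathrm{tr}^{X_0}\big((B\otimes q_X)\circ f\circ(A\otimes i_X)\big),\tag{1}$$
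*where $\mathrm{tr}$ is the usual pivotal partial trace.*

Cauchy completeness is not assumed. In the Cauchy complete case, Theorem A classifies the interpretations of $\mathcal T^*$ in $\mathbf{Prof}$ over any given ∗-autonomous category. It also strengthens both results of [HV] listed above.

**Corollary B.** *On any ∗-autonomous category, right $\otimes$-traces, left $\otimes$-traces, right ⅋-traces and left ⅋-traces are all in canonical bijection. Corresponding left and right $\otimes$-traces form a planar trace in the sense of* [Se, §5.2].

**Theorem C (exact criterion).** *Let $(\mathcal C,K)$ be ∗-autonomous with a right trace, and put $\delta=\mathrm{Tr}^K(\mathrm{id}_K)\in\mathrm{End}(I)$. The following are equivalent:*

- (a) *$\mathcal C$ is autonomous;*
- (b) *$\delta$ is invertible;*
- (c) *$\mathrm{Tr}^K(f):K\to K$ is invertible for some $f:KK\to KK$;*
- (d) *$K$ has a left dual or a right dual;*
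- (e) *the functor $-\otimes K$ is faithful.*

*When they hold, $\mathcal C$ is pivotal. Whether or not they hold, if $\mathcal C$ is additive and idempotent complete, then it is the product of a pivotal category and a right traced ∗-autonomous category whose dualizing object has tensor square zero.*

Yanking at the single object $K$ implies (c). So Theorem C contains the theorem of [HH] and its balanced analogue.

**Theorem D (the conjecture is false).**

1. *Every nonzero additive pivotal category is the core of a planar traced ∗-autonomous category that is not autonomous. There are such examples that are finite semisimple, hence Cauchy complete, and admit no braiding.*
2. *Let $S$ be a commutative monoid. All right traced ∗-autonomous categories with $\mathrm{End}(I)\cong S$ are autonomous if and only if $S$ has no idempotent other than $1$.*

**Sources of ideas.** The morphisms $t_X$ of §3 are the non-symmetric form of those used in [HH]. Pivotal structures are described by such morphisms in [BW], and I claim no novelty for Theorem A when $\mathcal C$ is already autonomous. Split idempotents on identity functors are studied in [FOPTST]. The category in §7.2 adapts an example from [BD].

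## 2. Preliminaries

A *dual pair* $(V,W)$ has morphisms $d:VW\to I$ and $c:I\to WV$ with
$$(d\otimes V)(V\otimes c)=\mathrm{id}_V,\qquad (W\otimes d)(c\otimes W)=\mathrm{id}_W.$$
We call $W$ a right dual of $V$, and $V$ a left dual of $W$. There are bijections
$$\mathcal C(A,BV)\cong\mathcal C(AW,B),\qquad h\mapsto(B\otimes d)(h\otimes W),\tag{D1}$$
$$\mathcal C(A,WB)\cong\mathcal C(VA,B),\qquad h\mapsto(d\otimes B)(V\otimes h).\tag{D2}$$
A *pivotal structure* on an autonomous category is a monoidal natural isomorphism from the double right dual functor to the identity.

**Lemma 2.1 (standard).** *A monoidal natural transformation $\alpha:F\to G$ between strong monoidal functors is invertible at both members of a dual pair.*

*Proof.* Suppressing the structure maps of $F$ and $G$, the inverses of $\alpha_V$ and $\alpha_W$ are respectively
$$(Gd\otimes FV)(GV\otimes\alpha_W\otimes FV)(GV\otimes Fc),\qquad (FW\otimes Gd)(FW\otimes\alpha_V\otimes GW)(Fc\otimes GW).$$
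This follows from $Gd\circ(\alpha_V\otimes\alpha_W)=Fd$, from $(\alpha_W\otimes\alpha_V)\circ Fc=Gc$, and from the triangle identities. ∎

**Lemma 2.2.** *Let $e$ be a core projection. Then $e_V=\mathrm{id}$ for $V\in\mathcal C_0$, the subcategory $\mathcal C_0$ is monoidal and autonomous, and $e$ is the only core projection.*

*Proof.* For $V\in\mathcal C_0$, the idempotent $e_V$ is invertible by Lemma 2.1, so it is the identity. Thus $V\cong V_0$ has both duals, and these lie in $\mathcal C_0$. Objects with both duals include $I$ and are closed under $\otimes$.

If $e'$ is another core projection, then $e'_Xi_X=i_Xe'_{X_0}=i_X$, so $e'e=e$. Likewise $ee'=e'$. Natural endomorphisms of the identity commute, so $e=e'$. ∎

Until §7, $(\mathcal C,K)$ is ∗-autonomous. Reversing the tensor product gives another ∗-autonomous category with the same $K$ [BD, §1.1], so every statement has a mirror image.

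Call $b:UV\to K$ *perfect* if, for every $A$, both maps
$$\mathcal C(A,U)\to\mathcal C(AV,K),\quad a\mapsto b(a\otimes V),\qquad\qquad \mathcal C(A,V)\to\mathcal C(UA,K),\quad a\mapsto b(U\otimes a)$$
are bijective. To say that $K$ is dualizing is to say that every object occurs as the left factor of a perfect morphism and as the right factor of one.

By uniqueness of representing objects, bijectivity of either family of maps already makes $b$ perfect. So $\mathrm{id}_K$ is perfect both as a map $KI\to K$ and as a map $IK\to K$. This gives bijections
$$\mathcal C(A,I)\cong\mathcal C(KA,K),\ \ a\mapsto K\otimes a,\qquad\quad \mathcal C(A,I)\cong\mathcal C(AK,K),\ \ a\mapsto a\otimes K.\tag{2}$$

For each $X$, choose an object $X^r$ and a perfect morphism $(KX)X^r\to K$. By (2), this morphism is $K\otimes d_X$ for a unique $d_X:XX^r\to I$. We take $I^r=I$ and $d_I=\mathrm{id}$. Perfectness and (2) give bijections
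$$\mathcal C(A,X^r)\cong\mathcal C(XA,I),\qquad a\mapsto d_X(X\otimes a),\tag{U}$$
$$\mathcal C(A,KX)\cong\mathcal C(AX^r,K),\qquad a\mapsto(K\otimes d_X)(a\otimes X^r).\tag{P}$$
If $X$ has a right dual, then (D2) and (U) identify it with $(X^r,d_X)$. In that case we write $c_X:I\to X^rX$ for the coevaluation.

Using (U), define $g^r:Y^r\to X^r$ for $g:X\to Y$, and $\mu_{X,Y}:Y^rX^r\to(XY)^r$, by
$$d_X(X\otimes g^r)=d_Y(g\otimes Y^r),\qquad d_{XY}(XY\otimes\mu_{X,Y})=d_X(X\otimes d_Y\otimes X^r).\tag{3}$$
By uniqueness in (U), $(-)^r$ is a contravariant functor, and $\mu$ is natural, associative and unital.

## 3. Every trace is given by a loop

For $f:AY\to BX$ and $u:I\to YX^r$, put
$$\langle f,u\rangle=(B\otimes d_X)(f\otimes X^r)(A\otimes u):A\to B.$$

Let $t_X:I\to XX^r$ and $t_Y:I\to YY^r$ be arbitrary morphisms, and define
$$t_X*t_Y=(XY\otimes\mu_{X,Y})(X\otimes t_Y\otimes X^r)\,t_X:I\to XY(XY)^r.$$
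For $g:X\to Y$, $f:AY\to BX$ and $h:AXY\to BXY$, equations (3) and the interchange law give
$$\begin{aligned}
\langle f,(g\otimes X^r)t_X\rangle&=\langle f(A\otimes g),t_X\rangle,\\
\langle f,(Y\otimes g^r)t_Y\rangle&=\langle (B\otimes g)f,t_Y\rangle,\\
\langle h,t_X*t_Y\rangle&=\langle\langle h,t_Y\rangle,t_X\rangle.
\end{aligned}\tag{4}$$

**Lemma 3.1.** *Fix $X$ and $Y$. Every family of maps $\mathcal C(AY,KX)\to\mathcal C(A,K)$ natural in $A$ is $\langle-,u\rangle$ for a unique $u:I\to YX^r$.*

*Proof.* By (P), the family amounts to a natural family $\varphi_A:\mathcal C(AYX^r,K)\to\mathcal C(A,K)$. We must show that $\varphi_A(h)=h(A\otimes u)$ for a unique $u$.

Choose a perfect $b:U(YX^r)\to K$. There is a unique $u$ with $\varphi_U(b)=b(U\otimes u)$. Every $h$ has the form $b(a\otimes YX^r)$, and then $\varphi_A(h)=\varphi_U(b)\,a=h(A\otimes u)$. ∎

**Proposition 3.2.** *For a right trace there are unique morphisms $t_X:I\to XX^r$ such that $\mathrm{Tr}^X(f)=\langle f,t_X\rangle$ for all $f:AX\to BX$. They satisfy*
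$$(g\otimes X^r)t_X=(Y\otimes g^r)t_Y\quad\text{for all } g:X\to Y,\tag{5}$$
$$t_I=\mathrm{id},\qquad t_{XY}=t_X*t_Y.\tag{6}$$

*Proof.* By (T1) and Lemma 3.1, there is a unique $t_X$ for which the formula holds whenever $B=K$. For general $B$, choose a perfect $b:UB\to K$. By (T5) and (T1),
$$b\,(U\otimes\mathrm{Tr}^Xf)=\mathrm{Tr}^X\big((b\otimes X)(U\otimes f)\big)=\big\langle(b\otimes X)(U\otimes f),t_X\big\rangle=b\,(U\otimes\langle f,t_X\rangle).$$
Since $b$ is perfect, $\mathrm{Tr}^Xf=\langle f,t_X\rangle$.

By (4), the axioms (T2), (T3) and (T4) say that the two sides of each equation in (5) and (6) induce the same maps $\langle-,u\rangle$. The equations follow from uniqueness in Lemma 3.1. ∎

## 4. A trace produces a core projection

Fix a right trace, with morphisms $t_X$ as above. The key step is to apply (5) to the evaluation $d_X$.

**Lemma 4.1.** *For every $X$, the object $X^r$ has a right dual.*

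*Proof.* Put $W=X^r$ and
$$c=(d_X\otimes W^rW)(X\otimes t_W\otimes W)\,t_X:I\to W^rW.$$
By (6), and by (5) for $g=d_X:XW\to I$,
$$\mu_{X,W}\circ c=(d_X\otimes(XW)^r)\,t_{XW}=(d_X)^r.$$
Apply $a\mapsto d_{XW}(XW\otimes a)$ to both ends and use (3). This gives
$$d_X\circ\big(X\otimes[(d_W\otimes W)(W\otimes c)]\big)=d_X.$$
By (U), $(d_W\otimes W)(W\otimes c)=\mathrm{id}_W$.

For the other triangle identity, put $k=(W^r\otimes d_W)(c\otimes W^r)$. By interchange,
$$d_W(W\otimes k)=d_W\circ\big([(d_W\otimes W)(W\otimes c)]\otimes W^r\big)=d_W.$$
So $k=\mathrm{id}$ by (U). ∎

**Lemma 4.2.** *Every $\mu_{X,Y}$ is invertible.*

*Proof.* Using (D1) for the dual pair $(X^r,X^{rr})$, then (U), then (D1) again, we obtain bijections
$$\mathcal C(A,Y^rX^r)\cong\mathcal C(AX^{rr},Y^r)\cong\mathcal C(YAX^{rr},I)\cong\mathcal C(YA,X^r).$$
Their composite sends $a$ to $a'=(d_Y\otimes X^r)(Y\otimes a)$. By (3),
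$$d_{XY}\big(XY\otimes(\mu_{X,Y}\circ a)\big)=d_X(X\otimes a').$$
By (U) for $X$ and for $XY$, the map $a\mapsto\mu_{X,Y}\circ a$ is therefore bijective for every $A$. ∎

Hence $(-)^{rr}$ is a strong monoidal endofunctor of $\mathcal C$, with structure maps
$$\gamma_{X,Y}=\big((\mu_{X,Y})^r\big)^{-1}\circ\mu_{Y^r,X^r}:X^{rr}Y^{rr}\to(XY)^{rr}.$$
By (3), these satisfy
$$d_{(XY)^r}(\mu_{X,Y}\otimes\gamma_{X,Y})=d_{Y^r}(Y^r\otimes d_{X^r}\otimes Y^{rr}).\tag{7}$$

Let $p_X:X^{rr}\to X$ be the transpose of $t_X$ under (D1). Thus
$$p_X=(X\otimes d_{X^r})(t_X\otimes X^{rr}),\qquad t_X=(p_X\otimes X^r)\,c_{X^r}.\tag{8}$$

**Lemma 4.3.** *Equation (5) is equivalent to naturality of $p$, and (6) is equivalent to monoidality of $p$. So $p:(-)^{rr}\to\mathrm{Id}$ is a monoidal natural transformation.*

*Proof.* Under (D1), the left side of (5) has transpose $g\,p_X$. By (3), the right side has transpose
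$$(Y\otimes d_{X^r})(Y\otimes g^r\otimes X^{rr})(t_Y\otimes X^{rr})=(Y\otimes d_{Y^r})(t_Y\otimes g^{rr})=p_Y\,g^{rr}.$$

Next, $p_I=t_I$. By (7), the transpose of $t_X*t_Y$, precomposed with $\gamma_{X,Y}$, is
$$\big(XY\otimes[d_{Y^r}(Y^r\otimes d_{X^r}\otimes Y^{rr})]\big)\circ\big([(X\otimes t_Y\otimes X^r)t_X]\otimes X^{rr}Y^{rr}\big).$$
By interchange this equals $p_X\otimes p_Y$. So the second equation in (6) says exactly that $p_{XY}\gamma_{X,Y}=p_X\otimes p_Y$. ∎

By Lemma 4.1, each $X^{rr}$ has the left dual $X^r$ and the right dual $X^{rrr}$. By Lemma 2.1, $p_V:V^{rr}\to V$ is invertible for $V\in\mathcal C_0$. Consequently every object of $\mathcal C_0$ has both duals, and $p$ restricts to a pivotal structure on the autonomous category $\mathcal C_0$.

**Lemma 4.4.** *Let $X$ be any object.*

1. *There is a morphism $q_X:X\to X^{rr}$ with $q_Xp_X=\mathrm{id}$.*
2. *A morphism $h:X\to V$ with $V\in\mathcal C_0$ is determined by $h\,p_X$.*

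*Proof.* (1) The object $X^r$ lies in $\mathcal C_0$, so it has a left dual $L$, with evaluation $d:LX^r\to I$. By (D1), $d_X=d(\eta\otimes X^r)$ for some $\eta:X\to L$. Since $X^r$ is a right dual of $L$, there is an isomorphism $j:X^r\to L^r$ with $d=d_L(L\otimes j)$. Then
$$d_X\big(X\otimes(\eta^r\circ j)\big)=d_L(\eta\otimes j)=d_X,$$
so $\eta^r=j^{-1}$ by (U). Hence $\eta\,p_X=p_L\,\eta^{rr}$ is invertible. Put $q_X=(\eta\,p_X)^{-1}\eta$.

(2) Since $h\,p_X=p_V\,h^{rr}$ and $p_V$ is invertible, $h\,p_X$ determines $h^{rr}$. By (3) and (D1), any morphism $g$ whose target has a right dual is determined by $g^r$. Apply this first to $h^r:V^r\to X^r$ and then to $h$. ∎

**Proposition 4.5.** *The morphisms $e_X=p_Xq_X$ form a core projection. For any splitting $e_X=i\circ q$ through an object $X_0$, and any $f:AX\to BX$,*
$$\mathrm{Tr}^X(f)=\mathrm{Tr}^X\big(f(A\otimes e_X)\big)=\mathrm{Tr}^{X_0}\big((B\otimes q)f(A\otimes i)\big).\tag{9}$$

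*Proof.* For $g:X\to Y$, both $q_Yg$ and $g^{rr}q_X$ become $g^{rr}$ after precomposition with $p_X$. Both $\gamma_{X,Y}(q_X\otimes q_Y)$ and $q_{XY}$ become the identity after precomposition with $p_{XY}=(p_X\otimes p_Y)\gamma_{X,Y}^{-1}$. Also $q_I=\mathrm{id}$.

By Lemma 4.4(2), $q$ is therefore natural and monoidal, and hence so is $e$. Each $e_X$ splits through $X^{rr}$, which has both duals. So $e$ is a core projection.

Since $e_Xp_X=p_X$, equation (8) gives $(e_X\otimes X^r)t_X=t_X$. By (4), this proves the first equality in (9). The second is (T2). ∎

## 5. The classification

### Proof of Theorem A

Proposition 4.5 proves the first assertion. Now suppose that $\mathcal C$ has a core projection $e$, and let $p$ be a pivotal structure on $\mathcal C_0$.

For $V\in\mathcal C_0$, define $t_V$ from $p_V$ by (8). For arbitrary $A,B\in\mathcal C$ and $f:AV\to BV$, put $\mathrm{tr}^V(f)=\langle f,t_V\rangle$. This is the pivotal partial trace appearing in (1). It satisfies (T1) and (T5) by its form.

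The computation in Lemma 4.3 is valid in the autonomous category $\mathcal C_0$, and shows that (5) and (6) hold there. By (4), $\mathrm{tr}$ satisfies (T2)–(T4) whenever the traced objects lie in $\mathcal C_0$.

Define $\mathrm{Tr}$ by (1). Two splittings of $e_X$ differ by an isomorphism, so (T2) for $\mathrm{tr}$ shows that the choice of splitting does not matter. We check the axioms.

- (T1) and (T5) are inherited from $\mathrm{tr}$, and (T3) holds because $e_I=\mathrm{id}$.
- For (T4), split $e_{XY}=e_X\otimes e_Y$ by $i_X\otimes i_Y$ and $q_X\otimes q_Y$. Then use (T4) and (T1) for $\mathrm{tr}$.
- For (T2), take $g:X\to Y$ and $f:AY\to BX$. Put $g_0=q_Y\,g\,i_X$ and $f_0=(B\otimes q_X)f(A\otimes i_Y)$. Naturality of $e$ gives $g\,i_X=i_Yg_0$ and $q_Yg=g_0q_X$. Therefore
$$\mathrm{Tr}^X(f(A\otimes g))=\mathrm{tr}^{X_0}(f_0(A\otimes g_0))=\mathrm{tr}^{Y_0}((B\otimes g_0)f_0)=\mathrm{Tr}^Y((B\otimes g)f).$$

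So (1) defines a map from pivotal structures to right traces.

This map is injective. Indeed, $\mathrm{Tr}^V=\mathrm{tr}^V$ for $V\in\mathcal C_0$, which determines $t_V$ by Proposition 3.2, and hence $p_V$.

It is also surjective. Given a right trace, §4 produces a pivotal structure with $\mathrm{tr}^V=\mathrm{Tr}^V$ for $V\in\mathcal C_0$. The core projection produced there is $e$, by Lemma 2.2. So (9) is formula (1). ∎

### Proof of Corollary B

The definition of a core projection is unchanged by reversing $\otimes$. Pivotal structures on $\mathcal C_0$ and on its reverse correspond canonically, since the double left dual is a monoidal quasi-inverse of the double right dual. Theorem A and its mirror image therefore give a bijection between right and left $\otimes$-traces.

The product ⅋ is obtained by transporting the reversed tensor product of $\mathcal C^{\mathrm{op}}$ along $D$. Axioms (T1)–(T5) are invariant under passing to the opposite category. So, as in [HV, Theorem 5], right $\otimes$-traces correspond to left ⅋-traces, and left $\otimes$-traces correspond to right ⅋-traces.

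A planar trace is a pair $(\mathrm{Tr}_L,\mathrm{Tr}_R)$ satisfying
$$\mathrm{Tr}_R^X\mathrm{Tr}_L^Y(f)=\mathrm{Tr}_L^Y\mathrm{Tr}_R^X(f),\qquad \mathrm{Tr}_R^Y(Y\otimes u)=\mathrm{Tr}_L^X(u\otimes X)$$
for all $f:YAX\to YBX$, and all $u$ of type $I\to XY$ or $XY\to I$. The first equation follows from interchange: by Proposition 3.2 and its mirror image, the two traces attach fixed morphisms at opposite ends of $f$.

For $u:I\to XY$, we have $u=e_{XY}u=(i_X\otimes i_Y)u_0$ with $u_0:I\to X_0Y_0$. By (1) and (T1), the two sides of the second equation are
$$(i_Y\otimes i_X)\circ\mathrm{tr}_R^{Y_0}(Y_0\otimes u_0)\quad\text{and}\quad(i_Y\otimes i_X)\circ\mathrm{tr}_L^{X_0}(u_0\otimes X_0).$$
These agree because the pivotal category $\mathcal C_0$ is planar traced [Se, §5.2]. The case $u:XY\to I$ is dual. ∎

**Remark.** By Theorem A, an autonomous category has a right trace only if it is pivotal. So the assertion in [HV, §4] that every braided autonomous category is traced needs an additional hypothesis, such as the existence of a twist. Halbig [Ha] constructs finite-dimensional Hopf algebras whose Drinfeld doubles are not pivotal. The finite-dimensional modules over such a double form a braided autonomous category with no right trace.

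## 6. The obstruction to autonomy

Let $\mathcal C$ be right traced, with core projection $e$. By (2), there is a unique scalar $\varepsilon$ with
$$e_K=\varepsilon\otimes K,$$
and $\varepsilon$ is idempotent.

**Lemma 6.1.** *For all objects $A$ and $X$, and all $V\in\mathcal C_0$:*

1. *$K\otimes e_X$ and $e_X\otimes K$ are identities;*
2. *$\varepsilon\otimes e_X=\varepsilon\otimes X$;*
3. *$-\otimes K$ is injective on $\mathcal C(A,V)$;*
4. *$\varepsilon\otimes X=X\otimes\varepsilon$.*

*Proof.* (1) Naturality and monoidality of $e$ give $d_X=d_X(e_X\otimes e_{X^r})$. Since $e_X$ is idempotent, $d_X(e_X\otimes X^r)=d_X$. By (P), $K\otimes e_X=\mathrm{id}$. The other claim is the mirror image.

(2) Choose a perfect $b:XY\to K$. Then
$$b\,(\varepsilon\otimes X\otimes Y)=e_K\,b=b\,(e_X\otimes e_Y).$$
The right side is unchanged by precomposition with $e_X\otimes Y$. So $b(\varepsilon\otimes e_X\otimes Y)=b(\varepsilon\otimes X\otimes Y)$, and perfectness gives the claim.

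(3) Let $L$ be a left dual of $V$, with evaluation $d$. For $h:A\to V$, the morphism $h\otimes K$ determines $[d(L\otimes h)]\otimes K$. This determines $d(L\otimes h)$ by equation (2), and hence $h$ by (D2).

(4) Part (2), applied to $X$ and then to $XK$, gives
$$(\varepsilon\otimes X\otimes\varepsilon)\otimes K=\varepsilon\otimes e_X\otimes e_K=(\varepsilon\otimes X)\otimes K.$$
By part (3), the endomorphisms $\varepsilon\otimes X\otimes\varepsilon$ and $\varepsilon\otimes X$ agree after postcomposition with $q_X$. By part (2), both are fixed by postcomposition with $e_X=i_Xq_X$. So they are equal.

Define $\varepsilon'$ by $e_K=K\otimes\varepsilon'$. We have proved the first of the following equations, and the second is its mirror image:
$$\varepsilon\otimes X\otimes\varepsilon=\varepsilon\otimes X,\qquad \varepsilon'\otimes X\otimes\varepsilon'=X\otimes\varepsilon'.$$
Taking $X=K$ and using equation (2), we get $\varepsilon'\varepsilon=\varepsilon'$ from the first and $\varepsilon'\varepsilon=\varepsilon$ from the second. So $\varepsilon=\varepsilon'$, and the two displayed equations give the claim. ∎

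**Lemma 6.2.** *We have $\delta=\varepsilon\delta$, and $\varepsilon=s\delta$ for some scalar $s$.*

*Proof.* By (9) and (T1), $\delta=\mathrm{Tr}^K(e_K)=\mathrm{Tr}^K(\varepsilon\otimes K)=\varepsilon\delta$.

Let $L$ be a left dual of $K_0$, with $d:LK_0\to I$ and $c:I\to K_0L$. Put $a=(i_K\otimes L)c:I\to KL$. By (2), there is $b:KL\to I$ with
$$b\otimes K=K\otimes[d(L\otimes q_K)].$$
Then
$$(ba)\otimes K=i_K\,(K_0\otimes d)(c\otimes K_0)\,q_K=e_K,$$
so $ba=\varepsilon$. By (T3), (T2) and (T4),
$$\varepsilon=\mathrm{Tr}^I(ba)=\mathrm{Tr}^{KL}(ab)=\mathrm{Tr}^K\big(\mathrm{Tr}^L(ab)\big).$$
By (2), the endomorphism $\mathrm{Tr}^L(ab)$ of $K$ is $s\otimes K$ for a scalar $s$. By (T1), $\varepsilon=s\delta$. ∎

### Proof of Theorem C

We show that each condition is equivalent to $\varepsilon=1$.

*Conditions (a) and (d).* If $\varepsilon=1$, then $e=\mathrm{id}$ by Lemma 6.1(2), so $\mathcal C=\mathcal C_0$ is autonomous and pivotal. Clearly (a) implies (d). By Lemma 2.2, (d) implies $e_K=\mathrm{id}$, that is, $\varepsilon=1$.

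*Condition (b).* This is equivalent to $\varepsilon=1$ by Lemma 6.2.

*Condition (c).* It follows from (b), since $\mathrm{Tr}^K(\mathrm{id}_{KK})=K\otimes\delta$. Conversely, for any $f:KK\to KK$, Lemma 6.1(1) and (T1) give
$$\mathrm{Tr}^K(f)=\mathrm{Tr}^K((e_K\otimes K)f)=e_K\,\mathrm{Tr}^K(f).$$
So (c) implies $e_K=\mathrm{id}$.

*Condition (e).* It follows from (a) by Lemma 6.1(3). It implies $e=\mathrm{id}$ by Lemma 6.1(1).

Finally, let $\mathcal C$ be additive and idempotent complete. The tensor product is additive in each variable, because a ∗-autonomous category is closed on both sides [BD, §1.1]. The morphisms $\varepsilon_X=\varepsilon\otimes X$ form a natural idempotent. So $\mathcal C\simeq\mathcal P\times\mathcal N$, where $\mathcal P$ consists of the objects with $\varepsilon_X=\mathrm{id}$ and $\mathcal N$ of those with $\varepsilon_X=0$.

By Lemma 6.1(4),
$$\varepsilon_{XY}=\varepsilon_X\otimes Y=X\otimes\varepsilon_Y.$$
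Hence each factor is closed under $\otimes$, and tensor products of objects from different factors vanish. So the decomposition is monoidal, with the two components of $I$ as units. The components $K_{\mathcal P}$ and $K_{\mathcal N}$ of $K$ are dualizing in their factors. The core projection and the pivotal structure decompose, and by (1) so does the trace.

On $\mathcal P$ we have $e=\mathrm{id}$ by Lemma 6.1(2), so $\mathcal P$ is pivotal. On $\mathcal N$ we have $e_{K_{\mathcal N}}=0$. By Lemma 6.1(1), the identity of $K_{\mathcal N}\otimes K_{\mathcal N}$ is then zero. ∎

**Corollary 6.3.** *Let $\mathcal C$ be a right traced ∗-autonomous category that is linear over a field $k$, with $\mathrm{End}(I)=k$. Then either $\mathcal C$ is autonomous and pivotal, or $K\otimes K=0$.*

*Proof.* The idempotent $\varepsilon$ is $1$ or $0$. In the second case, $\mathrm{id}_{KK}=K\otimes e_K=0$. ∎

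## 7. Counterexamples

### 7.1. Proof of Theorem D(1)

Let $\mathcal R$ be a nonzero additive pivotal category. Let $\mathcal C=\mathcal R\times\mathcal R$, viewed as the category of graded objects in degrees $0$ and $1$. Give it the graded tensor product with degree $2$ discarded:
$$(A_0,A_1)\otimes(B_0,B_1)=(A_0B_0,\ A_0B_1\oplus A_1B_0).$$
The unit is $(I,0)$. Put $K=(0,I)$.

*The category is ∗-autonomous.* Writing $V^l$ for a left dual in $\mathcal R$, we have natural bijections
$$\mathcal C(A\otimes B,K)\cong\mathcal R(A_0B_1,I)\times\mathcal R(A_1B_0,I)\cong\mathcal C\big(A,(B_1^l,B_0^l)\big).$$
The functor $B\mapsto(B_1^l,B_0^l)$ is an anti-equivalence.

*It is planar traced.* The projection $e_X=(\mathrm{id},0)$ onto degree $0$ is natural and monoidal. It splits through $(X_0,0)$, which has both duals. So it is a core projection with core $\mathcal R$. Theorem A and Corollary B give a planar trace.

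Explicitly, for $f=(f_0,f_1):A\otimes X\to B\otimes X$, let $f_1':A_1X_0\to B_1X_0$ be the corresponding matrix entry of $f_1$. Then
$$\mathrm{Tr}^X(f)=\big(\mathrm{tr}^{X_0}f_0,\ \mathrm{tr}^{X_0}f_1'\big).$$

*It is not autonomous.* If $K$ had a dual $W$ on either side, a triangle identity would factor $\mathrm{id}_K\ne0$ through $K\otimes W\otimes K=0$.

Now take $\mathcal R$ to be the category of finite-dimensional complex vector spaces graded by a finite nonabelian group. Then $\mathcal C$ is finite semisimple. It admits no braiding, since $X\otimes Y\not\cong Y\otimes X$ for suitable simple objects. So no yanking axiom applies, and $\mathcal C$ refutes the conjecture of [HV], whether "traced" means right traced, traced on both sides, or planar traced. ∎

### 7.2. Proof of Theorem D(2)

If $1$ is the only idempotent of $S$, then $\varepsilon=1$, and §6 shows that the category is autonomous.

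Conversely, let $z\ne1$ be an idempotent of $S$. We construct a counterexample with three objects. When $S$ is the multiplicative monoid of a commutative ring and $z=0$, its underlying ∗-autonomous category is that of [BD, Remark 5.8(i)], where it serves a different purpose.

*The category.* The objects are $I$, $K$ and $Z$. Put
$$\mathcal C(I,I)=\mathcal C(K,K)=S,\qquad \mathcal C(X,Y)=zS\ \text{ in all other cases.}$$
Composition is multiplication in $S$. The identities are $1_I=1_K=1$ and $1_Z=z$.

*The tensor product.* On objects, $I$ is the unit, and any product of two objects from $\{K,Z\}$ is $Z$. For $f:X\to Y$ and $g:X'\to Y'$, put
$$f\otimes g=1_{XX'}\,fg.$$
We have $fg\in zS$ unless $X=Y$ and $X'=Y'$. Hence $f\otimes g$ lies in $\mathcal C(XX',YY')$ and also equals $1_{YY'}fg$, which gives the interchange law. The equations $1_{XX'}1_X=1_{XX'}=1_{XX'}1_{X'}$ give preservation of identities and associativity. The unit laws are immediate.

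*The dualizing object.* Put $DI=K$, $DK=I$ and $DZ=Z$. Let $b_X:DX\otimes X\to K$ be the element $1_X$. The sets $\mathcal C(A,DX)$ and $\mathcal C(AX,K)$ both equal $S$ if $\{A,X\}=\{I,K\}$, and both equal $zS$ otherwise. The map $a\mapsto b_X(a\otimes X)$ between them is the identity. The same holds in the other variable, since $\otimes$ is commutative. So every $b_X$ is perfect, and $K$ is dualizing.

*The trace.* Put $\mathrm{Tr}^I(f)=f$, and $\mathrm{Tr}^X(f)=zf$ for $X\ne I$.

- (T3) holds by definition.
- (T4) holds because $XY=I$ only when $X=Y=I$.
- (T1) and (T5) are trivial for $X=I$. For $X\neq I$, both sides equal $zbfa$ and $zf$ respectively.
- In (T2), both sides equal $fg$ if $X=Y=I$. Otherwise both equal $zfg$, since $g\in zS$ when $X\ne Y$.

Here $\mathrm{End}(I)=S$, and $\delta=z$ is not invertible. By Theorem C, the category is not autonomous. ∎

## References

[Ba] M. Barr, *Nonsymmetric ∗-autonomous categories*, Theoret. Comput. Sci. 139 (1995), 115–130.

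[BD] M. Boyarchenko and V. Drinfeld, *A duality formalism in the spirit of Grothendieck and Verdier*, Quantum Topol. 4 (2013); arXiv:1108.6020.

[BW] J. W. Barrett and B. W. Westbury, *Spherical categories*, Adv. Math. 143 (1999); arXiv:hep-th/9310164.

[FOPTST] P. Freyd, P. O'Hearn, A. J. Power, M. Takeyama, R. Street and R. Tennent, *Bireflectivity*, Theoret. Comput. Sci. 228 (1999).

[Ha] S. Halbig, *Generalised Taft algebras and many pairs in involution*, arXiv:1908.10750.

[HH] T. Hajgató and M. Hasegawa, *Traced ∗-autonomous categories are compact closed*, Theory Appl. Categ. 28 (2013), 206–212.

[HV] N. Hu and J. Vicary, *Traced monoidal categories as algebraic structures in Prof*, arXiv:2109.00589 (2021).

[JSV] A. Joyal, R. Street and D. Verity, *Traced monoidal categories*, Math. Proc. Cambridge Philos. Soc. 119 (1996), 447–468.

[Se] P. Selinger, *A survey of graphical languages for monoidal categories*, arXiv:0908.3347.
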